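\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\def \To{\longrightarrow}
\def \Hom{\operatorname{Hom}}
\def \End{\operatorname{End}}
\def \Irr{\operatorname{Irr}}
\def \Rep{\operatorname{Rep}}
\def \Tr{\operatorname{Tr}}
\def \tr{\operatorname{tr}}
\def \qdim{\operatorname{qdim}}
\def \id{\mathrm{id}}
\def \St{\mathrm{St}}
\def \Vect{\mathrm{Vec}}
\def \sVect{\mathrm{sVec}}
\def \one{\mathbf{1}}
\def \A{\mathcal{A}}
\def \B{\mathcal{B}}
\def \C{\mathcal{C}}
\def \D{\mathcal{D}}
\def \E{\mathcal{E}}
\def \M{\mathcal{M}}
\def \T{\mathcal{T}}
\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \Qb{\overline{\mathbb{Q}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\large \bf QUASITRIANGULAR QUASI-HOPF ALGEBRAS \\ OF SQUARE-FREE DIMENSION}
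\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic zero every braided finite tensor
category of square-free Frobenius-Perron dimension is semisimple. It
follows that a quasitriangular quasi-Hopf algebra of square-free
dimension is twist equivalent to a group algebra, possibly tensored
with the nontrivial quasi-Hopf algebra of dimension two.
\end{abstract}

\section{Introduction}

Finite-dimensional quasi-Hopf algebras and their duals, the Majid
algebras, describe exactly the finite tensor categories whose objects
have integer Frobenius-Perron dimensions. Huang \cite{huang} proposed
to classify pointed Majid algebras by means of their quivers. One
consequence of his Cartier theorem is that, in characteristic zero,
the quiver of a finite-dimensional cocommutative pointed Majid algebra
has no arrows. For any Majid algebra, pointed or not, the absence of
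arrows in the Ext quiver means cosemisimplicity. A classification by
dimension begins with the question of which dimensions force this.

For Hopf algebras, Andruskiewitsch \cite[Question 6.5]{and} asked
whether every square-free dimension does. The answer is affirmative
for a prime \cite{zhu} and, by recent work of Zhen, Liu and Yu
\cite{zly}, for a product of two distinct primes. With no bound on the
number of primes, it is affirmative for quasitriangular Hopf algebras.
This is due to Natale \cite{nat} in odd dimension and to Bao, Yu and
Zheng \cite{byz} in general. Their proofs use traces of powers of the
antipode and the Hopf subalgebras spanned by the legs of the
$R$-matrix, so they depend on a fiber functor. Without one even prime
dimension is delicate, see \cite{et}. Brugui\`eres and Natale
\cite{bn} described the braided categories of odd square-free
dimension, but they assume semisimplicity.

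The aim of this paper is to prove that \emph{every braided finite
tensor category of square-free Frobenius-Perron dimension is
semisimple}. No fiber functor or pivotal structure is assumed, and
there is no restriction on the number of primes or on the parity. We
do not settle the question for categories without a braiding.

The ground field $k$ is algebraically closed of characteristic zero.
In Section 3 we prove a class equation for categories that need not be
semisimple, and attach to it a lattice with a bilinear form. The role
of the unit object in the class equation of Kac and Zhu \cite{zhu} is
taken by a simple projective object. Such Steinberg objects were found
by Cohen and Westreich \cite{cw} and by Gainutdinov and Runkel
\cite{gr}. In Section 4 we compare the bilinear form with the
different of a local field. This shows that primes occurring to an odd
power in the dimension divide certain analogues of Ostrik's formal
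codegrees \cite{os}. Semisimplicity then comes from playing
divisibility against absolute value, an idea that goes back to
\cite{lr} and \cite{eno}. We deduce the classification of
quasitriangular quasi-Hopf algebras, and of coquasitriangular Majid
algebras, of square-free dimension.

\section{Braided Categories and Hopf Links}

Our terminology for tensor categories is that of \cite{egno}. We
regard $\Qb$ as a subfield of both $k$ and $\mathbb{C}.$

\subsection{Finite Tensor Categories}

Let $\A$ be a finite tensor category. We write $\Irr\A$ for its set of
simple objects, $P_V$ for the projective cover of $V,$ and $d$ for the
Frobenius-Perron dimension. Put
$$R_\A=\sum_{V \in \Irr\A} d(V)P_V, \qquad
d(\A)=\sum_{V \in \Irr\A} d(V)d(P_V).$$
The category is integral if $d$ takes integer values. The modules over
a finite-dimensional quasi-Hopf algebra $H,$ or the comodules over a
finite-dimensional Majid algebra $H,$ form an integral category of
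dimension $\dim H.$ This category determines $H$ up to twist, and its
braidings are the (co)quasitriangular structures of $H.$ Until Theorem
4.3 all categories are integral.

We distinguish a formal linear combination of projective objects, such
as $R_\A,$ from its class in the Grothendieck ring $K(\A).$ The ring
$K(\A)$ acts on such combinations, since tensoring a short exact
sequence with a projective object splits it. For $P$ projective put
$\langle P,W \rangle=\dim\Hom(P,W).$ This depends only on the class of
$W,$ and we extend it bilinearly.

Tensor subcategories are closed under subquotients. If $\A$ has a
braiding $c,$ we write $c^2_{V,W}=c_{W,V}c_{V,W}$ and denote by $\E'$
the centralizer of a subcategory $\E.$ The category is non-degenerate
if $\A'=\Vect.$ We use the following facts.

\begin{enumerate}
\item[(F1)] Projective objects are injective and are closed under
duals. One has $W \otimes R_\A=d(W)R_\A$ \cite[6.1]{egno}.
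\item[(F2)] A surjective tensor functor $\A \To \E$ preserves
projective objects and sends $R_\A$ to a positive multiple of $R_\E.$
The dimension of a tensor subcategory of $\A$ divides $d(\A)$
\cite[6.1.16, 6.2.1, 7.17.6]{egno}.
\item[(F3)] Drinfeld centers are non-degenerate. If $\B$ is
non-degenerate, then the canonical functor $\B \boxtimes
\B^{\mathrm{rev}} \To \mathcal{Z}(\B)$ is an equivalence, and every
tensor subcategory satisfies $\E''=\E$ and $d(\E)d(\E')=d(\B)$
\cite{sh2}. Moreover $\B$ is unimodular, so $P_V^* \cong P_{V^*}$
\cite[8.10]{egno}.
\end{enumerate}

\subsection{Characters}

Let $\A$ be braided, so that $K(\A)$ is commutative and $W^{**} \cong
W.$ A character is a ring homomorphism $\phi: K(\A) \To \Qb.$ Its
values are algebraic integers, and $|\phi(W)| \le d(W)$ by the
Frobenius-Perron theorem. Let $e_\phi \in K(\A) \otimes \Qb$ be the
primitive idempotent with $\phi(e_\phi)=1.$ We call $\phi$
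\emph{regular} if $\phi(P) \ne 0$ for some projective object $P.$ Put
$$R_\phi=\sum_{V \in \Irr\A}\phi(V)P_V^*.$$

\begin{lemma}
Suppose that $\phi$ is regular and that $xe_\phi=\phi(x)e_\phi$ for
all $x.$ Then $\phi(R_\phi) \ne 0,$ and the class of $R_\phi$ is
$\phi(R_\phi)e_\phi.$
\end{lemma}

\noindent{\bf Proof:} For simple $U$ and $V,$ the multiplicity $[W
\otimes V:U]=\dim\Hom(W^* \otimes P_U,V)$ is also the multiplicity of
$P_V^*$ as a summand of $W \otimes P_U^*.$ Hence $W \otimes
R_\phi=\phi(W)R_\phi,$ and the class of $R_\phi$ is a multiple of
$e_\phi.$ Now take $W$ projective with $\phi(W) \ne 0.$ Then $W
\otimes R_\phi$ depends only on the class of $R_\phi.$ It is nonzero,
as $P_\one^*$ has coefficient $\phi(W)$ in it. So that class is
nonzero. \hfill$\square$

\subsection{Hopf Links}

Let $\A$ be braided and pivotal, with right partial trace $\tr_W$ and
pivotal dimension $\qdim.$ The formula $z_W(V)=\tr_W(c^2_{V,W})$
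defines a natural endomorphism $z_W$ of the identity functor. Up to
mirror conventions, the following facts are in \cite[Sections 2 and
4]{gr}. The injectivity in (H2) rests on \cite{sh1}.

\begin{enumerate}
\item[(H1)] The map $W \mapsto z_W$ induces an algebra homomorphism
$z: K(\A) \otimes k \To \End(\id_\A).$ If $f \in \End(W)$ is
nilpotent, then $\tr_W(c^2_{V,W}(\id \otimes f))=0.$
\item[(H2)] If $\A$ is non-degenerate, then $z$ is injective.
\item[(H3)] If $\A$ is non-degenerate, there are linear forms $t_P$ on
$\End(P),$ for $P$ projective, with $t_P(gf)=t_Q(fg)$ and $t_{P
\otimes W}=t_P \circ \tr_W.$ The pairings $(f,g) \mapsto t_P(gf)$ are
non-degenerate.
\end{enumerate}

If $V$ is indecomposable, then $z_x(V)$ is a scalar $\phi_V(x)$ plus a
nilpotent map. This defines a character $\phi_V,$ which is shared by
all composition factors of $V.$ The map $z_P(V)$ factors through $V
\otimes P \otimes P^*.$ Therefore
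\begin{equation}\label{regproj}
\text{a simple object $V$ with $\phi_V$ regular is projective.}
\end{equation}

\section{A Class Equation and Its Lattice}

Firstly let $\B$ be any non-degenerate pivotal category. For
projective $P,Q$ and $f \in \End(Q),$ (H3) gives
\begin{equation}\label{sym}
t_Q(z_Pf)=t_{P \otimes Q}\big(c^2_{P,Q}(\id \otimes f)\big)
=t_P\big(\tr_Q(c^2_{P,Q}(\id \otimes f))\big).
\end{equation}
Hence the form $h(P,Q)=t_Q(z_P)$ is symmetric. By (H1), the expression
(\ref{sym}) vanishes when $f$ is nilpotent.

\begin{lemma} Keep the notations as above.
\begin{enumerate}
\item If $Q$ is indecomposable, then $h(x \otimes
P,Q)=\phi_Q(x)h(P,Q).$
\item A linear combination $y$ of projective objects with $h(y,-)=0$
has class zero in $K(\B) \otimes k.$
\item A regular character $\phi$ equals $\phi_Y$ for exactly one
simple object $Y.$ This object is projective, and
$xe_\phi=\phi(x)e_\phi$ for all $x.$
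\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Claim (1) holds because $z_x(Q)-\phi_Q(x)$ is
nilpotent. In (2), let $Q$ be indecomposable. Then $t_Q(z_yf)=0$ for
$f=\id$ and for nilpotent $f,$ hence for all $f \in \End(Q).$ By (H3),
$z_y$ vanishes on projective objects, so $z_y=0$ and (H2) applies.

In (3), the idempotent $z_{e_\phi}$ is nonzero by (H2), so
$\phi=\phi_Y$ for some simple $Y.$ Every such $Y$ is projective by
(\ref{regproj}), and so forms a block by itself. On these blocks $z_x$
is the scalar $\phi(x),$ whence $xe_\phi=\phi(x)e_\phi$ by (H2).
Finally $h(Y,Q)=t_Y(\id)\phi(Q)$ with $t_Y(\id) \ne 0.$ By (2), any
two such objects have proportional classes, so they are isomorphic.
\hfill$\square$

\medskip

The character $d$ is regular. We write $\St$ for the simple projective
object with $\phi_\St=d.$

\begin{theorem}
For all $x \in K(\B),$
$$\langle x \otimes \St,\St \rangle=\frac{1}{d(\B)}
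\sum_{Z \in \Irr\B}d(Z)d(P_Z)\phi_Z(x).$$
Moreover, $b \otimes \St^* \cong \St$ for some invertible object $b.$
\end{theorem}

\noindent{\bf Proof:} We compute $h(x \otimes \St,R_\B)$ in two ways.
Since $h(\St,Q)=t_\St(\id)d(Q),$ Lemma 3.1(1) gives
$t_\St(\id)\sum_Zd(Z)d(P_Z)\phi_Z(x).$ On the other hand, the class of
$R_\B$ is $d(\B)e_d$ by (F1). So $z_{R_\B}$ is $d(\B)$ times the
projection onto the block of $\St,$ and we get
$d(\B)t_\St(\id)\langle x \otimes \St,\St \rangle.$ The formula
follows.

The dual of the morphism $z_W(\St^*)$ is the left partial trace of
$c^2_{W^*,\St}.$ Closing a strand on the left instead of the right
inserts the quotient of the left and right twists, which is a tensor
automorphism of $\id_\B.$ Hence there is a tensor automorphism
$\gamma$ of $\id_\B$ with $\phi_{\St^*}(W)=\gamma_Wd(W)$ for simple
$W.$ Every tensor automorphism of $\id_\B$ is a half-braiding on
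$\one,$ so by the equivalence in (F3) it is the double braiding with
an invertible object. Choose $b$ whose double braiding is
$\gamma^{-1}.$ Then $\phi_{b \otimes \St^*}=d,$ and Lemma 3.1(3)
applies. \hfill$\square$

\medskip

Next we bring in the category to be studied. Until Theorem 4.3, $\C$
is an integral braided finite tensor category of dimension $n,$ with
$\C'=\Vect$ or $\C'=\sVect.$

As $\C$ need not be pivotal, we pass to its ribbon extension $\D,$ the
categorical form of a construction in \cite{rt}. Define $\nu_V \in
\mathrm{Aut}(V)$ by $\mathrm{ev}_V \circ
c^2_{V^*,V}=\mathrm{ev}_V \circ (\id \otimes \nu_V^{-1}).$ The objects
of $\D$ are the pairs $(V,\theta)$ with $\theta \in \End(V)$ and
$\theta^2=\nu_V,$ and morphisms commute with $\theta.$ With
$$(V,\theta) \otimes (W,\theta')=\big(V \otimes W,\,c^2_{V,W}(\theta
\otimes \theta')\big), \qquad (V,\theta)^*=(V^*,\theta^*),$$
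it is a ribbon category with twist $\theta.$ The object
$\chi=(\one,-1)$ has $\qdim\chi=-1.$

On a block of $\C,$ $\nu$ is a nonzero scalar plus a nilpotent, so it
has a square root $\sqrt{\nu}$ which is a polynomial in $\nu.$ Then
$\theta/\sqrt{\nu}$ is an involution. Thus each block of $\C$ is
covered by two blocks of $\D,$ both equivalent to it, which are
interchanged by $\chi.$ In particular $d(\D)=2n.$ We choose one block
from each pair, and let $I \subset \Irr\D$ be the set of their simple
objects.

Put $\T=\D',$ let $T$ be its group of simple objects, and put
$\tau=|T|.$ If $\C'=\Vect,$ then $T=\{\one,\chi\}.$ If $\C'=\sVect,$
then $T=\langle \chi,\Pi \rangle \cong (\Z/2)^2,$ where $\Pi$ is the
odd line with $\theta=1,$ and $\qdim\Pi=-1.$ We call a character
$\phi$ of $K(\D)$ \emph{admissible} if $\phi(a)=\qdim a$ for all $a
\in T.$ The characters $\phi_V$ with $V \in \Irr\D$ are admissible.

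From now on $\B=\mathcal{Z}(\D),$ with the induced pivotal structure
and the forgetful functor $F: \B \To \D.$ The braiding of $\D$ and its
reverse give embeddings $V \mapsto V^+$ and $V \mapsto V^-$ of $\D$
into $\B.$ Their images $\D^+$ and $\D^-$ are the centralizers of each
other, and $\D^+ \cap \D^-=\T.$ For indecomposable $Z \in \B,$ define
a character of $K(\D)$ by $\phi_Z^+(x)=\phi_Z(x^+).$ As $\D^-$
centralizes $\D^+,$ we have for indecomposable $V$
\begin{equation}\label{plus}
\phi_Z^+=\phi_V \quad \text{for every indecomposable subquotient $Z$
of } V^+ \otimes W^-.
\end{equation}

Let $\E$ be the image of $\D \boxtimes \D^{\mathrm{rev}} \To \B.$ Then
$\E'=\T,$ so $\E=\T'$ and $d(\E)=d(\B)/\tau$ by (F3). Thus $\E$ is the
sum of those blocks of $\B$ on which $\phi_Z^+$ is admissible. By
(F2), $P^+ \otimes Q^-$ is projective in $\B$ whenever $P$ and $Q$ are
projective in $\D,$ and $R_\D^+ \otimes R_\D^-$ is a positive multiple
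of $R_\E.$

For a character $\psi$ of $K(\D),$ let $\mu(\psi)$ be the sum of
$d(Z)d(P_Z)/d(\B)$ over the simple $Z$ with $\phi_Z^+=\psi.$ Theorem
3.2 becomes
\begin{equation}\label{class}
\langle x^+ \otimes \St,\St \rangle=\sum_\psi \mu(\psi)\psi(x),
\qquad x \in K(\D).
\end{equation}
Comparing $R_\D^+ \otimes R_\D^-$ with $R_\E$ by means of
(\ref{plus}), we get for admissible $\phi$
\begin{equation}\label{mass}
\mu(\phi)=\frac{1}{2n\tau}\sum_{V \in \Irr\D,\ \phi_V=\phi}d(V)d(P_V).
\end{equation}

\begin{proposition}
Let $\phi$ be admissible and regular. Then $xe_\phi=\phi(x)e_\phi$ for
all $x \in K(\D).$ The simple objects $X \in \D$ with $\phi_X=\phi$
are projective and form exactly one $T$-orbit.
\end{proposition}

\noindent{\bf Proof:} The character $\phi F$ of $K(\B)$ is regular,
since $\phi F(P^+ \otimes P^-)=\phi(P)^2.$ Let $Y$ be the simple
projective object attached to it by Lemma 3.1(3). Applying the
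surjection $F: K(\B) \To K(\D)$ to $e_{\phi F}$ gives the first claim.
As $\phi_Y^+=\phi$ is admissible, $Y$ is a composition factor of $V^+
\otimes W^-$ for some simple $V$ and $W.$ Then $\phi_V=\phi$ by
(\ref{plus}).

Now let $X$ be any simple object with $\phi_X=\phi.$ It is projective
by (\ref{regproj}). Since $\Hom(X \otimes X^*,\one) \ne 0,$ some
composition factor $Z$ of $X^+ \otimes (X^*)^-$ admits a nonzero map
$g: F(Z) \To \one$ in $\D.$ For $W \in \B,$ naturality of the
half-braiding of $W$ gives $(g \otimes \id)c_{W,Z}=\id \otimes g.$
Hence
$$\phi_Z(W)\,g=\tr_W\big((\id \otimes g)c_{Z,W}\big).$$
The right side depends only on $F(W),$ so
$\phi_Z(W)=\phi_Z^+(F(W))=\phi F(W).$ Thus $Z \cong Y,$ and $Y$ is a
direct summand of $X^+ \otimes (X^*)^-.$

If $X_1$ is a second such object, we obtain a nonzero map from $X^+
\otimes (X^*)^-$ to $X_1^+ \otimes (X_1^*)^-,$ and so one from $(X_1^*
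\otimes X)^+$ to an object of $\D^-.$ Its image lies in $\T.$
Therefore $X \cong X_1 \otimes a$ for some $a \in T.$ Conversely,
$\phi_{X \otimes a}=\phi_X$ for all $a \in T.$ \hfill$\square$

\medskip

Finally we construct the lattice. Let $\M$ be the class of
subquotients of the objects $V^+ \otimes \St$ with $V \in \D,$ and let
$\mathcal{P}$ be the set of indecomposable summands of these objects.
Let $M$ be the free abelian group on $\mathcal{P}.$ It is a
$K(\D)$-module through $x \cdot P=x^+ \otimes P.$

As $\D^-$ centralizes $\D^+,$ the endomorphism $z_{W^-}$ acts on $\M$
as the scalar $d(W).$ Taking $W$ projective, we see that each $Z \in
\M$ is a summand of $Z \otimes (W \otimes W^*)^-.$ So $P^+ \otimes Z$
is projective in $\B$ for every projective $P \in \D.$ A projective
subquotient is a summand, and therefore
\begin{equation}\label{back}
P^+ \otimes Z \text{ is an element of $M$ which depends only on, and
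additively on, the class of } Z.
\end{equation}

Put $Z^\dag=b \otimes Z^*,$ with $b$ as in Theorem 3.2. This operation
is an involution on isomorphism classes. It fixes $\St,$ so it
preserves $\M$ and $\mathcal{P}.$ For $y \in M$ and $Z \in \M$ define
$$\beta(y,Z)=\langle y,Z^\dag \rangle.$$
Then $\beta(x \cdot y,Z)=\beta(y,x^+ \otimes Z)$ for $x \in K(\D).$ In
particular, $\beta$ gives an integral bilinear form on $M$ for which
every element of $K(\D)$ is self-adjoint.

\begin{proposition}
If $\phi$ is admissible and regular, then $e_\phi(M \otimes \Qb)$ is
one-dimensional.
\end{proposition}

\noindent{\bf Proof:} The space is nonzero, since $\beta(e_\phi \cdot
\St,\St)=\mu(\phi)>0.$ By Proposition 3.3 and Lemma 2.1, $e_\phi$ is a
linear combination of classes of projective objects. So by
(\ref{back}) an element of $e_\phi(M \otimes k)$ whose class in $K(\B)
\otimes k$ vanishes is itself zero. By Lemma 3.1(2), it is enough to
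show that the functions $h(e_\phi \cdot P,-)$ with $P \in \mathcal{P}$
are all multiples of one function.

Let $\mathcal{Q}$ be the set of indecomposable projective objects $Q
\in \B$ with $\phi_Q^+=\phi.$ By Lemma 3.1(1), $h(e_\phi \cdot P,Q)$
equals $h(P,Q)$ for $Q \in \mathcal{Q},$ and vanishes for the other
indecomposable $Q.$ Fix $X$ as in Proposition 3.3. Each $Q \in
\mathcal{Q}$ lies in $\E,$ so it is a summand of some $P_V^+ \otimes
P_W^-.$ Here $\phi_V=\phi,$ whence $P_V \cong X \otimes a$ with $a \in
T.$ Thus $Q$ is a summand of $X^+ \otimes U^-$ for some $U \in \D.$

Let $Q_0$ be the projective cover of the simple object $X^+$ in $\B.$
Then $Q$ is a summand of $Q_0 \otimes U^-.$ Also $Q_0$ is a summand of
$Q \otimes (U^*)^-,$ because the latter has a nonzero map to $X^+.$
Hence, if $G$ is the sum of the simple objects of $\D,$ the
non-negative matrix of $- \otimes G^-$ on $\mathcal{Q}$ is
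irreducible. The function $d$ is a positive eigenvector of it with
eigenvalue $d(G).$ Moreover
$$h(P,Q \otimes G^-)=t_P(z_Qz_{G^-})=d(G)h(P,Q).$$
By the Frobenius-Perron theorem, $h(P,-)$ is a multiple of $d$ on
$\mathcal{Q}.$ \hfill$\square$

\section{Divisibility and Semisimplicity Theorems}

We keep the categories $\C,$ $\D$ and $\B$ of the previous section.
For an admissible character $\phi$ put
$$f_\phi=\sum_{V \in I}\phi(V)\phi(P_V^*)=\tfrac12\phi(R_\phi).$$
This is an algebraic integer, all of whose conjugates have absolute
value at most $n.$ By Lemma 2.1 and Proposition 3.3, it is nonzero
exactly when $\phi$ is regular. The following theorem holds for every
$n.$

\begin{theorem}
Let $\phi$ be admissible and regular, and let $p$ be a prime which
occurs in $n$ to an odd power. Then $f_\phi/p$ is an algebraic
integer.
\end{theorem}

\noindent{\bf Proof:} Suppose first that $p=2$ and $\tau=4.$ The
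object $\Pi$ permutes the pairs $\{V,\chi \otimes V\}.$ If it fixes a
pair, then $\Pi \otimes V \cong V$ by comparison of twists, so
$\phi(V)=0.$ The other terms of $f_\phi$ come in equal pairs. This
proves the claim in that case.

In the remaining cases, (\ref{mass}) and Proposition 3.3 give
$$2\mu(\phi)=\frac{|TX|}{\tau} \cdot \frac{d(X)^2}{n},$$
where $TX$ is the orbit of an object $X$ with $\phi_X=\phi.$ The first
factor is $1$ if $\tau=2,$ and is a power of $2$ if $\tau=4.$ So the
rational number $2\mu(\phi)$ has odd $p$-adic valuation.

Fix an embedding $\Qb \subset \Qb_p.$ Let $E$ be the extension of
$\Q_p$ generated by the values of $\phi.$ Write $O$ for its ring of
integers, $w: E^\times \To \Z$ for its normalized valuation, $\Tr$ for
its trace over $\Q_p,$ and $\mathfrak{d}$ for its different. Put
$\epsilon=w(p).$ Then $w(\mathfrak{d}) \ge \epsilon-1$ \cite[III, \S
6]{serre}, and we have just seen that
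\begin{equation}\label{parity}
w(2\mu(\phi)) \equiv \epsilon \pmod 2.
\end{equation}
We must show that $w(f_\phi) \ge \epsilon.$ Assume that $w(f_\phi) \le
\epsilon-1.$

For $x \in E$ put
$$\iota(x)=\sum_{V \in I}\Tr\big(x\phi(V)/f_\phi\big)\,P_V^*.$$
We have $R_\phi=(1-\chi)\sum_{V \in I}\phi(V)P_V^*,$ and its class is
$2f_\phi e_\phi.$ Hence in $K(\D) \otimes \Qb_p$
\begin{equation}\label{iota}
(1-\chi)\iota(x)=2\sum_\sigma\sigma(x)e_{\sigma\phi},
\end{equation}
where $\sigma$ runs over the $\Q_p$-embeddings of $E.$ The characters
$\sigma\phi$ are distinct, so $\phi(\iota(x))=x.$ If $x \in
f_\phi\mathfrak{d}^{-1},$ then $\iota(x)$ has coefficients in $\Z_p,$
and therefore $x \in O.$ Thus $w(f_\phi) \ge w(\mathfrak{d}).$ With
our assumption this forces
$$w(\mathfrak{d})=w(f_\phi)=\epsilon-1.$$
In particular $\iota(x)$ has coefficients in $\Z_p$ for all $x \in O.$

Let $N=(1-\chi)(M \otimes \Z_p).$ Since $\chi$ permutes $\mathcal{P},$
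this is a direct summand of the $\Z_p$-module $M \otimes \Z_p.$ The
element $1-\chi$ acts on $N$ as $2,$ so the form $\beta'=\beta/2$
takes values in $\Z_p$ on $N.$ By (\ref{iota}), $\iota(1)$ acts on $N$
as an idempotent, and $\iota$ makes its image $L$ an $O$-module. By
Proposition 3.4, $L$ is free of rank one over $O.$

We claim that $\beta'$ is perfect on $L.$ Let $u \in L \setminus pL.$
As $L$ is a direct summand of $M \otimes \Z_p,$ some $P \in
\mathcal{P}$ has a unit coefficient in $u.$ Choose $Z \in \M$ such
that $Z^\dag$ is the simple top of $P.$ Then $\beta(u,Z)$ is a unit.
By (\ref{back}), $y=\iota(1)^+ \otimes Z$ is an element of $M \otimes
\Z_p.$ So $u'=\iota(1)(1-\chi) \cdot y$ lies in $L,$ and
$$\beta'(u,u')=\beta(u,y)=\beta(\iota(1) \cdot u,Z)=\beta(u,Z)$$
is a unit. This proves the claim.

Let $u_0$ generate $L.$ As the elements of $O$ act by self-adjoint
operators, there is $\delta \in E$ with
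$\beta'(xu_0,x'u_0)=\Tr(\delta xx')$ for all $x,x' \in O.$ Perfectness
means that $\delta O=\mathfrak{d}^{-1}.$ Write $\iota(1)(1-\chi) \cdot
\St=\lambda u_0$ with $\lambda \in O.$ By (\ref{class}) and
(\ref{iota}), for all $x \in O,$
$$\Tr(\delta\lambda^2x)=\beta\big((1-\chi)\iota(x) \cdot \St,\St\big)
=\sum_\sigma 2\mu(\sigma\phi)\,\sigma(x).$$
The embeddings $\sigma$ are linearly independent, so
$2\mu(\phi)=\delta\lambda^2.$ Hence $w(2\mu(\phi)) \equiv \epsilon-1
\pmod 2,$ contrary to (\ref{parity}). \hfill$\square$

\medskip

The character $d$ is not admissible, so we have to produce a character
to which the theorem applies.

\begin{proposition}
If $4$ does not divide $n,$ then $K(\D)$ has an admissible regular
character.
\end{proposition}

\noindent{\bf Proof:} Let $\overline{K}$ be the quotient of
$K(\D)/(a-\qdim a \ | \ a \in T)$ by its torsion subgroup. The
admissible characters are the characters of $\overline{K}.$ We first
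check that $d$ induces a homomorphism $\bar{d}: \overline{K} \To
\mathbb{F}_2.$ This is clear if $\tau=2,$ when there is no torsion and
$I$ is a basis of $\overline{K}.$

If $\tau=4,$ the torsion is generated by the simple objects $V$ with
$\Pi \otimes V \cong V.$ Regard such an isomorphism as an odd
automorphism $j$ of $V.$ As $\Pi$ lies in $\D'$ and has self-braiding
$-1,$ the odd automorphisms $j \otimes 1$ and $1 \otimes j$ of $V
\otimes V$ anticommute. Their product is an even automorphism whose
square is a nonzero scalar, and $j \otimes 1$ interchanges its two
eigenobjects. So $V \otimes V \cong U \oplus (\Pi \otimes U)$ for some
$U,$ and $d(V)$ is even. Thus $\bar{d}$ is defined in this case too.

Suppose that some projective object $P$ has odd dimension. The kernel
of $\bar{d}$ contains a minimal prime ideal. As $\overline{K}$ is free
of finite rank over $\Z,$ this ideal is the kernel of a character
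$\phi.$ Then $\phi(P) \ne 0,$ and we are done.

Such a $P$ exists when $\tau=4.$ Indeed, assume that all projective
objects have even dimension, and consider the sum $n=\sum_{V \in
\Irr\C}d(V)d(P_V).$ A simple object fixed by the odd line contributes
a multiple of $4,$ and so does a pair of simple objects interchanged
by it. This contradicts the hypothesis.

It remains to treat the case where $\tau=2$ and all projective objects
have even dimension. Then $n \equiv 2 \pmod 4.$ The Cartan matrix
$c_{VW}=[P_V:W]$ of $\C$ is symmetric, since by (F3)
$$[P_V:W]=[P_V^*:W^*]=\dim\Hom(P_W^*,P_V^*)=[P_W:V].$$
So the class of $R_\C/n$ is $\sum_V(d(P_V)/n)[V].$ This is an
idempotent of $K(\C) \otimes \Z_2$ which generates an ideal of rank
one. Now $\overline{K}/2\overline{K}=K(\C)/2K(\C),$ so $\bar{d}$ is
the projection onto a direct factor $\mathbb{F}_2$ of this ring. By
lifting idempotents, $\bar{d}$ lifts to a unique homomorphism $\phi:
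\overline{K} \To \Z_2.$ Uniqueness gives $\phi(W^*)=\phi(W).$ By the
choice of $I$ and the symmetry of the Cartan matrix,
$$\sum_{V \in I}\phi(V)\phi(P_V^*)=\sum_{V,W \in I}c_{VW}\phi(V)\phi(W)
\equiv \sum_{V,W \in I}c_{VW}d(V)d(W)=n \pmod 4.$$
The left side is therefore nonzero. The values of $\phi$ are
algebraic, so $\phi$ yields an admissible regular character.
\hfill$\square$

\medskip

We now come to the main result.

\begin{theorem}
Let $\C$ be any braided finite tensor category over $k$ whose
Frobenius-Perron dimension $n$ is a square-free integer. Then $\C$ is
semisimple.
\end{theorem}

\noindent{\bf Proof:} Assume first that $\C$ is integral and that
$\C'$ is $\Vect$ or $\sVect.$ Let $\mathcal{X}$ be the set of simple
objects $X \in \D$ with $\phi_X$ regular. By Propositions 4.2 and 3.3,
it is not empty and consists of projective objects. Put
$$\rho=\frac{1}{2n}\sum_{X \in \mathcal{X}}d(X)^2.$$
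Then $0<\rho \le 1,$ and $\rho=1$ implies that every simple object of
$\D,$ hence of $\C,$ is projective. So it is enough to show that
$\rho$ is an integer.

Let $\phi$ be admissible and regular. By Theorem 4.1, $f_\phi/n$ is a
nonzero algebraic integer. Its conjugates have absolute value at most
$1,$ so $|f_\phi|=n.$ The definition of $f_\phi$ then forces
$|\phi(V)|=d(V)$ for all simple $V.$ For $X \in \mathcal{X}$ we get
$|\phi(X \otimes X^*)|=d(X \otimes X^*).$ So $\phi(U)/d(U)$ is the
same for all composition factors $U$ of $X \otimes X^*.$ One of these
is $\one,$ whence $\phi(X \otimes X^*)=d(X)^2.$

Apply (\ref{class}) to $x=\big(\sum_{a \in T}\qdim(a)\,a\big)[X
\otimes X^*].$ A character which is not admissible vanishes on the
first factor, and one which is not regular vanishes on the second. The
remaining characters take the value $\tau d(X)^2$ at $x.$ By
(\ref{mass}),
$$\rho\,d(X)^2=\langle x^+ \otimes \St,\St \rangle \in \Z \qquad
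\text{for all } X \in \mathcal{X}.$$
Let $p$ be a prime. If $p \nmid d(X)$ for some $X \in \mathcal{X},$
this shows that $\rho$ is $p$-integral. Otherwise, as $\chi$ acts
freely on $\mathcal{X},$ the number $n\rho$ is an integer divisible by
$p^2.$ Since $n$ is square-free, $\rho$ is again $p$-integral. Hence
$\rho=1.$

Next let $\C$ be integral, with no condition on $\C'.$ By Deligne's
theorem \cite[9.11]{egno}, the symmetric category $\C'$ is the
representation category of a finite supergroup. Its dimension is
$2^m|G_1|,$ where $G_1$ is the even part and $m$ is the odd dimension,
and $|G_1|$ is even if $m>0.$ This number divides $n$ by (F2), so
$m=0$ and $\C'$ is semisimple. Let $\Rep G$ be its maximal Tannakian
subcategory. The de-equivariantization $\C_G$ is a braided finite
tensor category of dimension $n/|G|,$ with $(\C_G)'$ equal to $\Vect$
or $\sVect,$ and $\C \cong (\C_G)^G$ \cite[Section 4]{dgno}. It is
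integral, because the dimensions of its objects are rational. So
$\C_G$ is semisimple by the first part, and hence so is $\C.$

Finally we drop integrality. We have $n=\sum_{V,W}[P_V:W]d(V)d(W).$
For $\sigma \in \mathrm{Gal}(\Qb/\Q),$ the map $\sigma d$ is a
character, so $|\sigma d| \le d.$ As $\sigma$ fixes $n,$ it fixes
every term of this sum. Hence $\sigma d(V)=\pm d(V)$ for simple $V,$
with a sign which is constant on blocks. If the sign is $+$ for $V$
and $W,$ then it is $+$ for all composition factors of $V \otimes W.$
So the blocks with integer dimensions form an integral tensor
subcategory. Its dimension divides $n,$ so it is semisimple. It
contains $P_\one,$ so $\one$ is projective and $\C$ is semisimple.
\hfill$\square$

\medskip

Once semisimplicity is known, the classification follows the lines of
\cite{bn,byz}. For a quadratic form $q$ on a finite abelian group $A,$
let $\C(A,q)$ be the associated pointed braided category and $O(A,q)$
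the orthogonal group.

\begin{corollary} Let $n$ be square-free.
\begin{enumerate}
\item The integral braided finite tensor categories of dimension $n$
are the equivariantizations $\C(A,q)^G.$ Here $|A||G|=n,$ the category
$\C(A,q)'$ is $\Vect$ or $\sVect,$ and the action is determined by a
homomorphism $G \To O(A,q).$
\item A quasitriangular quasi-Hopf algebra of dimension $n$ is twist
equivalent, as a quasi-Hopf algebra, to $k\Gamma$ or to $k\Gamma
\otimes (k[\Z/2],\Phi)^*.$ Here $\Gamma$ is a finite group and $\Phi$
is a nontrivial 3-cocycle on $\Z/2.$ Dually, a coquasitriangular Majid
algebra of dimension $n$ is twist equivalent to $k^\Gamma$ or to
$k^\Gamma \otimes (k[\Z/2],\Phi).$
\end{enumerate}
\end{corollary}

\noindent{\bf Proof:} An integral braided fusion category of
square-free dimension whose M\"uger center is $\Vect$ or $\sVect$ is
pointed \cite[Lemma 3.6]{byz}. So the category $\C_G$ in the proof
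above is some $\C(A,q).$ Its braided autoequivalences form the group
$O(A,q),$ and the tensor automorphisms of its identity functor form
the dual group $\widehat{A}.$ As $|G|$ and $|A|$ are coprime,
$H^2(G,\widehat{A})=H^3(G,\widehat{A})=0.$ Hence each homomorphism $G
\To O(A,q)$ lifts to an action, uniquely up to isomorphism. This
proves (1).

If $|A|$ is odd, then $\C(A,q)$ is $\Vect_A,$ braided by an
$O(A,q)$-invariant bicharacter. So $\C(A,q)^G$ is tensor equivalent to
$\Rep(\widehat{A} \rtimes G).$ If $|A|$ is even, then $|G|$ is odd. On
each odd Sylow subgroup of $A$ the form $q$ is non-degenerate, so
$O(A,q)$ acts there by $\pm 1.$ Thus $G$ acts trivially and
$\C(A,q)^G=\Rep G \boxtimes \C(A,q).$ The associator of $\C(A,q)$ is
trivial on the odd part of $A,$ and (2) follows. \hfill$\square$

\section{Summary}

A braiding and a square-free dimension together force semisimplicity.
In the language of \cite{huang}, the quiver of a coquasitriangular
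Majid algebra of square-free dimension has no arrows, whether or not
the algebra is pointed. Up to twist, the only departure from the Hopf
case is the nontrivial 3-cocycle on the group of order two. Sweedler's
triangular Hopf algebra of dimension four shows that the hypothesis on
the dimension cannot be dropped.

Theorems 3.2 and 4.1 do not need a square-free dimension, and they may
be of use for other dimensions. They do not answer Andruskiewitsch's
question in the absence of a braiding. For a category of dimension $n$
one would pass to its Drinfeld center, of dimension $n^2,$ where no
prime occurs to an odd power. The divisibility does fail there:
$\mathcal{Z}(\Rep S_3)$ has dimension $36$ and has $4$ as a formal
codegree.

\end{document}
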